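\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pslc}{\mathrm{PSL}(2,\mathbb{C})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\title{Tangent discs and separable-stable representations\\ of a compression body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a nontrivial hyperbolizable compression body with no torus in its boundary. Lee proved that $\Out(\pi_1(M))$ acts properly discontinuously on an open set of $\pslc$-characters that contains the interior of the deformation space $AH(M)$ and meets its boundary. We give a short proof. The boundary point is constructed by ping-pong with tangent round discs, and its stability is read off from the distances between nested planes.
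\end{abstract}

In this paper we give an elementary proof of a theorem of Lee \cite{lee} on the dynamics of outer automorphisms on the character variety of a compression body. Its main ingredient is one explicit Kleinian group with a cusp.

The model for results of this kind is Fricke's theorem that the mapping class group acts properly discontinuously on Teichm\"uller space; see the survey \cite{can}. For a compact hyperbolizable $3$-manifold $M$, the group $\Out(\pi_1(M))$ acts by precomposition on
$$\X(M)=\Hom(\pi_1(M),\pslc)/\!\!/\pslc .$$
It preserves the set $AH(M)$ of characters of discrete faithful representations. When $\partial M$ contains no torus, the action on the interior of $AH(M)$ is properly discontinuous, and one asks whether this persists across the boundary.

\begin{theorem}[Lee]\label{main}
Let $M$ be a nontrivial hyperbolizable compression body without toroidal boundary components. Then $\Out(\pi_1(M))$ acts properly discontinuously on an open invariant subset of $\X(M)$ that contains the interior of $AH(M)$ and points of $\partial AH(M)$. The set $\mathcal{SS}(M)$ of separable-stable representations is such a subset.
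\end{theorem}

Minsky \cite{min} treated handlebodies, using primitive-stable representations. He showed that a geometrically finite representation with one cusp is stable if a power of the cusp word occurs in no cyclically reduced primitive word, and he found such words with Whitehead's lemma \cite{whi}. Lee's proof pinches a curve or lamination in the Masur domain. It relies on Otal's Whitehead graphs \cite{ota}, on tameness, and on the Cannon--Thurston maps of Floyd \cite{flo} and Mj \cite{mj}. Kim and Lee \cite{kim-lee} later determined all the separable-stable points of $AH(M)$, extending \cite{jkol}. We do not reprove these finer results about which points are stable.

We keep Minsky's idea of a forbidden word, but choose the word and the representation together. The free factors of $\pi_1(M)$ are placed in a necklace of round discs, so that each element determines a nested sequence of planes. A long run of these planes has a common point at infinity only if it spells the cusp word, and separable elements never spell that word.

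This proves the first assertion of Theorem \ref{main} for every $M$, with no use of hyperbolization, tameness, laminations or Cannon--Thurston maps. It also proves the second, unless $M$ is a boundary connect sum of two trivial $I$-bundles. In that case the domain we obtain contains $\mathcal{SS}(M)$, and we add a short argument, which does use hyperbolization and Floyd's theorem, to show that $\mathcal{SS}(M)$ itself meets $\partial AH(M)$.

Section \ref{prelim} fixes notation. Section \ref{stable} shows that stable representations form a domain of discontinuity, following Minsky. Section \ref{boundary} constructs the boundary points, and Section \ref{exceptional} contains the additional argument just mentioned.

\section{Preliminaries}\label{prelim}

\subsection{Compression bodies}
Throughout, $M$ is as in Theorem \ref{main} (and is not a ball). Thus
$$G=\pi_1(M)=G_1*\cdots*G_n,\qquad n\ge2,$$
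where each $G_i$ is infinite cyclic or is the fundamental group of a closed orientable surface $\Sigma_i$ of genus at least two. We call $M$ \emph{exceptional} if $n=2$ and both factors are surface groups.

Let $S$ consist of the standard generators of the factors and their inverses. Write $|g|$ for word length and $\|g\|=\lim|g^m|/m$. The group $G$ is hyperbolic. Each $x\neq1$ has a normal form $x_1\cdots x_r$, whose \emph{syllables} $x_k$ are nontrivial elements of factors, with adjacent syllables in different factors. A syllable in $G_i$ has \emph{type} $i$, and $|x|=\sum|x_k|$.

If $g$ is not conjugate into a factor, it has a conjugate $g_1\cdots g_r$, unique up to cyclic permutation, with $g_1$ and $g_r$ of different types. The \emph{itinerary} of $g$ is the bi-infinite sequence obtained by repeating $g_1,\dots,g_r$. Elements conjugate into a factor have empty itinerary.

An \emph{axis} of $g\ne1$ is a geodesic in the Cayley graph joining the fixed points of $g$ in $\partial G$. A \emph{segment} of $g$ is an element $x^{-1}y$, where $x$ and $y$ are vertices of one axis. The Cayley graph is a tree-like union of cosets of the factors, glued at cut vertices. Hence:
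\begin{itemize}
\item[$(*)$] the syllables of a segment of $g$, apart from the first and last, are consecutive terms of the itinerary of $g$ or of $g^{-1}$.
\end{itemize}

\begin{lemma}\label{aut}
If $M$ is exceptional, every automorphism of $G$ preserves $\{G_1,G_2\}$ after composition with an inner automorphism.
\end{lemma}

\begin{proof}
By Kurosh's theorem we may assume that the images of the two factors are $G_1$ and $uG_2u^{-1}$, with $u$ shortest in $G_1uG_2$. If $u\ne1$, it begins with type $2$ and ends with type $1$. Then alternating products of elements of $G_1$ and $uG_2u^{-1}$ have no cancellation, so these subgroups do not generate $G$.
\end{proof}

\subsection{Hyperbolic geometry}
Fix $o\in\HH^3$, and let $\ell_\rho(g)$ be the translation length of $\rho(g)$, a continuous function on $\X(M)$. On the open set of \emph{irreducible} representations, those with no fixed point in $\partial\HH^3$, the projection to $\X(M)$ is open and its fibers are conjugacy classes \cite{heu-por}.

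Sullivan \cite{sul} proved that the interior of $AH(M)$ consists of convex cocompact representations. Their orbit maps are quasi-isometric embeddings, so they send all nontrivial elements to loxodromics.

We also use the Morse lemma and the local-to-global principle \cite[Chapter 3]{cdp}. The latter says that, given $c,C,K>0$, there are $L,c',C'>0$ with the following property. If a sequence in $\HH^3$ satisfies $d(z_k,z_{k+1})\le K$, and $d(z_j,z_k)\ge c|j-k|-C$ whenever $|j-k|\le L$, then $d(z_j,z_k)\ge c'|j-k|-C'$ for all $j,k$.

\section{Separable-stable representations}\label{stable}

The arguments of this section are essentially those of \cite{min} and \cite{lee}. Remfort-Aurat \cite{rem} gives a version for general hyperbolic groups.

\begin{definition}
Let $\F\subset G\setminus\{1\}$. A representation $\rho$ is \emph{$\F$-stable} if there are $c,C>0$ such that
$$d(o,\rho(u)o)\ge c|u|-C$$
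for all segments $u$ of elements of $\F$. Let $\D(\F)\subset\X(M)$ be the set of characters of such representations.
\end{definition}

Equivalently, the axes of elements of $\F$ are mapped to uniform quasi-geodesics. Lee's set $\mathcal{SS}(M)$ is $\D(\F)$ for the set $\F$ of separable elements, whose definition we recall in its algebraic form \cite{lee,kim-lee}.

\begin{definition}
If $M$ is not exceptional, $g\ne1$ is \emph{separable} if it lies in a proper free factor of $G$. If $M$ is exceptional, $g\neq1$ is \emph{separable} if it is conjugate into some $K_1*G_2$ or $G_1*K_2$. Here $K_i\subsetneq G_i$ is the fundamental group of the complement in $\Sigma_i$ of an essential simple closed curve missing the basepoint.
\end{definition}

Let $W$ be the set of elements of length one or two. Call $\F$ \emph{admissible} if it is $\Aut(G)$-invariant and contains $W$. The smallest admissible set is $\F_0=\Aut(G)\cdot W$.

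The separable elements form an admissible set. Suppose first that $M$ is not exceptional, so that invariance is clear. A product $st$ of generators lies in some $G_i$ or $G_i*G_j$, which is a proper free factor unless $n=2$ and $s,t$ have different types. In that case one of $s,t$ generates a cyclic factor, and $\langle st\rangle$ is a free complement of the other factor. If $M$ is exceptional, invariance follows from Lemma \ref{aut} and the Dehn--Nielsen--Baer theorem. The elements of $W$ are separable because each standard generator lies in some $K_i$.

\begin{proposition}\label{domain}
If $\F$ is admissible, then $\D(\F)$ is open and $\Out(G)$-invariant, it contains the interior of $AH(M)$, and the action on it is properly discontinuous.
\end{proposition}

We need the following finiteness statement, found in various forms in \cite{min,lee,can}. We prove it by the method of Bestvina \cite{bes} and Paulin \cite{pau}.

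\begin{lemma}\label{finite}
For each $N$, only finitely many $[f]\in\Out(G)$ satisfy $\|f(g)\|\le N$ for all $g\in W$.
\end{lemma}

\begin{proof}
Otherwise choose representatives $f_k$ of infinitely many such classes, each minimizing $\lambda_k=\max_{s\in S}|f_k(s)|$ in its class. Then $\lambda_k\to\infty$. Let $G$ act through $f_k$ on the Cayley graph, based at $1$ and rescaled by $1/\lambda_k$. An ultralimit is an action on an $\mathbb{R}$-tree with basepoint $b$, and by minimality of $\lambda_k$ it has no global fixed point.

In a $\delta$-hyperbolic group, $|h^2|\le|h|+\|h\|+2\delta$ for all $h$ \cite[Chapter 9]{cdp}. So each $g\in W$ satisfies $d(b,g^2b)\le d(b,gb)$ in the tree, and hence fixes a point. But if the generators and their pairwise products all have fixed points, then so does $G$, by Serre's lemma \cite[I.6.5]{ser}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{domain}]
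Sullivan's theorem shows that $\D(\F)$ contains the interior of $AH(M)$. An automorphism $f$ is a quasi-isometry of $G$, so it carries each axis of $g$ uniformly close to an axis of $f(g)$. Thus $\rho\circ f$ is $\F$-stable whenever $\rho$ is.

Let $\rho$ be $\F$-stable. There are only finitely many segments of length at most $L$, and they satisfy the defining inequality, with $C+1$ in place of $C$, for all representations near $\rho$. By the local-to-global principle, all representations near $\rho$ are $\F$-stable with common constants. The powers of $g$ stay a bounded distance from an axis of $g$, so there is $c>0$ such that
\begin{equation}\label{length}
\ell_{\rho'}(g)\ge c\|g\|\qquad\text{for all $g\in\F$ and all $\rho'$ near $\rho$.}
\end{equation}

To pass to characters, we check that $\rho$ is irreducible. If not, $\ell_\rho=|\chi|$ for a homomorphism $\chi\colon G\to\mathbb{R}$. Let $s,t\in S$ generate two cyclic factors, or a handle of a surface factor. For all coprime $p,q$, some $g\in\Aut(G)\cdot s$ is homologous to $ps+qt$. Then $\|g\|\ge1$, while $|p\chi(s)+q\chi(t)|$ can be made arbitrarily small, contrary to \eqref{length}. Hence $\D(\F)$ is open.

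Finally, let $Q\subset\D(\F)$ be compact. On $Q$, inequality \eqref{length} holds with a single $c$, and the lengths of the elements of $W$ are bounded by some $R$. If $[\rho]$ and $[\rho\circ f]$ lie in $Q$, then
$$c\|f(g)\|\le\ell_\rho(f(g))=\ell_{\rho\circ f}(g)\le R\qquad\text{for all }g\in W.$$
Lemma \ref{finite} leaves finitely many possibilities for $[f]$.
\end{proof}

\section{Stable points on $\partial AH(M)$}\label{boundary}

If $G_i=\langle t\rangle$, put $a_i=t^2$. If $G_i=\pi_1(\Sigma_i)$, let $a_i$ be represented by an essential separating simple closed curve. Indices are taken modulo $n$. The cusp word will be
$$w=a_1a_2\cdots a_n .$$
A \emph{block} is a string of $n+2$ consecutive terms of the itinerary of $w$ or $w^{-1}$. We say that $g$ \emph{avoids} $w$ if its itinerary contains no block.

\subsection{A Whitehead lemma}
The next lemma is an instance of Whitehead's cut vertex lemma for free products; see \cite{ota,gui-hor,lym} for general versions. We prove it directly, by an extremal argument of the kind Dicks \cite{dic} uses for free groups.

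\begin{lemma}\label{whitehead}
Every element of a proper free factor of $G$ avoids $w$.
\end{lemma}

\begin{proof}
Suppose that $G=H*H'$ with $H'\ne1$, and that $g\in H$ does not avoid $w$. After conjugating and possibly inverting, we may assume that $g=g_1\cdots g_r$ is one period of its itinerary, and that the itinerary contains every triple $a_{i-1},a_i,a_{i+1}$.

Put $\varphi(x)=1$ if the normal form of $x$ \emph{with respect to $H*H'$} begins with an element of $H'$, and $\varphi(x)=0$ otherwise. Both values are taken infinitely often. We have $\varphi(xh)=\varphi(x)$ for $h\in H$, and $\varphi(xh')=\varphi(x)$ for $h'\in H'$ unless $x=1$ or $xh'=1$. Writing each generator as a product of elements of $H$ and $H'$, we see that $\varphi$ changes value across only finitely many edges of the Cayley graph. Let $Z$ be the set of their endpoints.

We now return to the factors $G_i$. If $x$ does not end with a syllable of type $i$, the \emph{branch} $B(x,i)$ consists of $x$ and all elements whose normal form begins with that of $x$ followed by a syllable of type $i$. Branches are connected, and only finitely many meet $Z$. Say that a branch has \emph{color} $e$ if $\varphi=e$ at all but finitely many of its points. A branch that misses $Z$ has a color, since $\varphi$ is constant on it.

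For any $x$ and $k$, the function $\varphi$ is constant on the sequence $x(g_1\cdots g_k)^{-1}g^m$, $m\in\mathbb{Z}$, whose two ends are $xg_{k+1}g_{k+2}\cdots$ and $xg_k^{-1}g_{k-1}^{-1}\cdots$. Choosing $k$ suitably gives the following, whenever the branches named are defined and have colors:
\begin{itemize}
\item[(a)] $B(x,j)$ and $B(x,j+1)$ have the same color;
\item[(b)] $B(x,i-1)$ and $B(xa_i,i+1)$ have the same color.
\end{itemize}

We claim that every branch has a color. If not, choose $B(x,i)$ without a color, with $x$ having as many syllables as possible. This branch is the union of $\{x\}$ and the branches $B(xu,j)$ with $u\in G_i\setminus\{1\}$ and $j\ne i$, all of which have colors. By (a), the color $\psi(u)$ of $B(xu,j)$ does not depend on $j$. By (b), $\psi(ua_i)=\psi(u)$ whenever $u$ and $ua_i$ are nontrivial.

For all but finitely many $u$ these branches miss $Z$, so that $\varphi$ is identically $\psi(u)=\varphi(xu)$ on them. Hence $\psi$ is constant near each end of $G_i$. For any $u\ne1$, one of the sequences $(ua_i^m)_{m\ge0}$ and $(ua_i^{-m})_{m\ge0}$ misses $1$, so $\psi(u)$ is the value of $\psi$ at an end. A surface group has one end. If $G_i=\langle t\rangle$, the values at the two ends agree, because $\psi$ is constant on the odd powers of $t$. Thus $\psi$ is constant and $B(x,i)$ has a color, which proves the claim.

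By (a), the branches $B(1,i)$ all have the same color. They cover $G$, so $\varphi$ takes one of its values only finitely often, a contradiction.
\end{proof}

\subsection{A necklace of discs}
Our representation is a Klein combination \cite{mas} in which the discs are allowed to touch. We start with the factors.

\begin{lemma}\label{discs}
Each $G_i$ has an action by M\"obius transformations, and a closed round disc $F_i$, with the following properties.
\begin{itemize}
\item[(a)] The disc $F_i$ is externally tangent to $a_i^{-1}F_i$ and $a_iF_i$, at distinct points $q_i$ and $a_iq_i$. It is disjoint from $uF_i$ for all other $u\in G_i\setminus\{1\}$.
\item[(b)] There are $c,C>0$ such that the plane $P_i\subset\HH^3$ bounded by $\partial F_i$ satisfies $d(P_i,uP_i)\ge c|u|-C$ for all $u\in G_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G_i=\langle t\rangle$, let $t(z)=-2z$ and let $F_i$ have diameter $[1,4]$. Then $a_i(z)=4z$, and the odd powers of $t$ move $F_i$ into the left half-plane.

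If $G_i=\pi_1(\Sigma_i)$, use the collar lemma to choose a hyperbolic metric in which $a_i$ is the unique shortest closed geodesic, of length $\ell$. Let $G_i$ act on the Poincar\'e disc accordingly, and let $F_i$ be the hyperbolic disc of radius $\ell/2$ about a point of the axis of $a_i$. As the geodesic is simple, every nontrivial element other than $a_i^{\pm1}$ moves this point by more than $\ell$. This gives (a).

In both cases $G_i$ acts properly and cocompactly on the convex hull of its limit set. Nearest-point projection to the hull is equivariant and $1$-Lipschitz. It sends $P_i$ to a bounded set, because $\partial F_i$ misses the limit set. So (b) follows from the \v{S}varc--Milnor lemma.
\end{proof}

Take $o$ to be the center of the ball model, and let $p_1,\dots,p_n=p_0$ be equally spaced on the equator. Let $E_i$ be the closed round disc, with boundary orthogonal to the equator, that meets the equator in the arc from $p_{i-1}$ to $p_i$. These discs have disjoint interiors; for $n=2$ they are hemispheres. Conjugate the action of each $G_i$ so that $F_i$ is the closure of the complement of $E_i$, with $q_i=p_i$ and $a_iq_i=p_{i-1}$. Then
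$$E_j\subset F_i\quad(j\neq i),\qquad uF_i\subset E_i\quad(u\in G_i\setminus\{1\}),$$
and $o$ lies in the closed half-space over each $F_i$. Together these actions define a representation $\rho$ of $G$, which we omit from the notation.

The element $w$ fixes $p_0$. Conjugating the action of $G_1$ by the hyperbolic transformation that fixes $p_0$ and $p_1$ and has multiplier $\mu>0$ at $p_0$ preserves all of the above, and multiplies $w'(p_0)$ by $\mu^2$. So we may arrange that $|w'(p_0)|=1$. Then $w$ is not loxodromic.

\begin{proposition}\label{necklace}
The character $[\rho]$ lies in $\partial AH(M)$, and $\rho$ is $\F$-stable whenever all elements of $\F$ avoid $w$.
\end{proposition}

\begin{proof}
An element $x=x_1\cdots x_r$, with syllables of types $i_1,\dots,i_r$, determines nested discs
\begin{equation}\label{nest}
E_{i_1}\supset x_1F_{i_1}\supset x_1E_{i_2}\supset x_1x_2F_{i_2}\supset\cdots\supset xF_{i_r}.
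\end{equation}
The point $xo$ lies in the half-space over $x_1F_{i_1}$. No such half-space contains $o$, by Lemma \ref{discs}(a), and only finitely many come within distance $1$ of $o$, by Lemma \ref{discs}(b). So $d(o,xo)$ is bounded away from zero for $x\ne1$, and $\rho$ is discrete and faithful. Since $w$ is not loxodromic, $[\rho]$ is not an interior point of $AH(M)$.

Define the \emph{width} of $x$ by $\omega(x)=d(P_{i_1},xP_{i_r})$. The geodesic from $o$ to $xo$ meets the planes spanned by the circles in \eqref{nest} in order, as does any path from the first plane to the last. Hence, if the normal form of $x$ is cut between syllables into pieces $y_1,\dots,y_m$, then
\begin{equation}\label{sum}
d(o,xo)\ge\omega(x)\ge\omega(y_1)+\dots+\omega(y_m).
\end{equation}
Cutting into single syllables and using Lemma \ref{discs}(b), we get
\begin{equation}\label{rough}
\omega(x)\ge c|x|-Cr .
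\end{equation}

Suppose that $x$ has $n+2$ syllables and $\omega(x)=0$. We claim that $x$ is a block. The first and last circles in \eqref{nest} share a point $z$, which by nesting lies on all the circles. So $x_k=a_{i_k}^{\pm1}$ for every $k$. For $k<r$, the point $(x_1\cdots x_k)^{-1}z$ lies both in $F_{i_k}\cap x_k^{-1}F_{i_k}$ and in $F_{i_{k+1}}\cap x_{k+1}F_{i_{k+1}}$. Now
$$F_j\cap a_jF_j=\{p_{j-1}\},\qquad F_j\cap a_j^{-1}F_j=\{p_j\},$$
and $i_{k+1}\ne i_k$. Therefore $a_i$ can be followed only by $a_{i+1}$, and $a_i^{-1}$ only by $a_{i-1}^{-1}$. This proves the claim.

By \eqref{rough}, only finitely many elements with $n+2$ syllables have width less than $1$. So there is $\epsilon>0$ such that every element with $n+2$ syllables is a block or has width at least $\epsilon$.

Let $u$ be a segment of an element that avoids $w$, and let $r$ be its number of syllables. By $(*)$, its interior syllables contain no block. Cutting them into strings of length $n+2$, we obtain from \eqref{sum} and \eqref{rough} that
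$$d(o,uo)\ge\epsilon\left\lfloor\frac{r-2}{n+2}\right\rfloor
\qquad\text{and}\qquad d(o,uo)\ge c|u|-Cr .$$
The first inequality bounds $r$ by an affine function of $d(o,uo)$, and the second then does the same for $|u|$.
\end{proof}

The translation length of $a_1$ can be varied continuously in Lemma \ref{discs}, so the construction gives a continuum of boundary points.

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is not exceptional, separable elements avoid $w$ by Lemma \ref{whitehead}. Propositions \ref{domain} and \ref{necklace} then show that $\mathcal{SS}(M)$ has all the required properties.

Let $M$ be exceptional. By Lemma \ref{aut}, each element of $\F_0$ is conjugate into a factor or to a product of two homologically nontrivial syllables. It avoids $w$, because $a_1$ and $a_2$ are null-homologous. So $\D(\F_0)$, which contains $\mathcal{SS}(M)$, has all the required properties. Proposition \ref{domain} also applies to $\mathcal{SS}(M)$ itself, which meets $\partial AH(M)$ by Proposition \ref{last} below.
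\end{proof}

\section{The exceptional case}\label{exceptional}

This section is needed only for the last sentence of Theorem \ref{main}, and only when $M$ is exceptional. Here $w$ is itself separable, so a different cusp is required. We quote two results.
\begin{itemize}
\item (Thurston; see \cite{kap}.) If a simple closed curve $v$ on $\partial M$ generates a maximal cyclic subgroup of $G$, then $G$ has a geometrically finite discrete faithful representation $\sigma$ whose parabolics are exactly the conjugates of the nontrivial powers of $v$. This is hyperbolization for $M$ with an annulus around $v$. The pair is pared because $\langle v\rangle$ is malnormal in $G$.
\item (Floyd \cite{flo}.) The orbit map of $\sigma$ extends continuously to $\partial G$. Two distinct points with the same image are the fixed points of a conjugate of $v$.
\end{itemize}
The use of Floyd's theorem below follows \cite{lee}.

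\begin{proposition}\label{last}
If $M$ is exceptional, then $\mathcal{SS}(M)$ meets $\partial AH(M)$.
\end{proposition}

\begin{proof}
Let $\Sigma=\Sigma_1\#\Sigma_2$ be the exterior boundary of $M$, and let $\gamma\subset\Sigma$ bound the disc separating the two $I$-bundles. Choose a simple closed curve $v\subset\Sigma$ that is primitive in $H_1(M)$ and, together with $\gamma$, fills $\Sigma$. For example, apply to a standard generator a high power of a pseudo-Anosov map that acts trivially on homology \cite[Chapter 14]{far-mar}.

Put $v$ and $\gamma$ in minimal position and collapse $\gamma$ to a point. The arcs of $v$ become simple loops, alternately in $\Sigma_1$ and $\Sigma_2$. They are essential, since there are no bigons, so they form one period of the itinerary of $v$. They cut each $\Sigma_i$ into discs, so those of type $i$ generate $G_i$. For a separable element, on the other hand, there is an $i$ such that all terms of type $i$ in the itinerary lie in a proper subgroup $K_i$. Hence no separable element has a full period of $v$ or $v^{-1}$ in its itinerary.

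Let $G$ act on $\HH^3$ by the representation $\sigma$ above. It has a parabolic, so $[\sigma]\in\partial AH(M)$. We claim that there is $R$ such that $[xo,yo]$ passes within $R$ of $o$ whenever $x,1,y$ lie in this order on an axis of a separable element. Otherwise there are such pairs $x_k,y_k$ for which $[x_ko,y_ko]$ leaves every compact set. Along a subsequence, $x_k$ and $y_k$ converge to distinct points of $\partial G$ with the same image in $\partial\HH^3$. By Floyd's theorem, the infinite normal form of $\lim y_k$ eventually follows the itinerary of $v^{\pm1}$. For large $k$, the interior syllables of $y_k$ therefore contain a full period of $v^{\pm1}$. This contradicts $(*)$.

By equivariance, whenever $x,z,y$ lie in this order on an axis of a separable element,
$$d(xo,yo)\ge d(xo,zo)+d(zo,yo)-2R .$$
Since $\sigma$ is discrete and faithful, there is $m$ such that $d(o,uo)\ge2R+1$ when $|u|\ge m$. Cutting a segment $u$ of a separable element into $\lfloor|u|/m\rfloor$ pieces of length at least $m$ gives $d(o,uo)\ge\lfloor|u|/m\rfloor$. Thus $\sigma$ is separable-stable.
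\end{proof}

\end{document}
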